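\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\fka}{\mathfrak a}
\newcommand{\fkm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\bar}{\overline}

\title[Indecomposable integrally closed modules]{A short proof of the existence of indecomposable integrally closed modules of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
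We give a short proof of Hayasaka's theorem on indecomposable integrally closed modules of rank two with a prescribed Fitting ideal. For a complete ideal $I$ in a two-dimensional regular local ring with maximal ideal $(x,y)$, we use the module of pairs $(a,b)$ with $ax+by\in I$. If this module splits, then so does the Koszul relation, and $I$ contains the product of a regular system of parameters. The theorem follows at once, without any of the structure theory of complete ideals or modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fkm)$ be a two-dimensional regular local ring. By the work of Zariski (\cite{Za}, \cite[Appendix 5]{ZS}), the complete ideals of $R$ are closed under multiplication and factor uniquely into simple ones, that is, into ones which are not products of two proper ideals. Rees \cite{Re} defined integral closure for modules, and Kodiyalam \cite{Ko} carried the product theorem over to this setting.

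A finitely generated torsion-free $R$-module $M$ has finite colength in its double dual $M^{**}$, which is free. Put $I(M)=\Fitt_0(M^{**}/M)$. This ideal is related to the integral closure $\bar M$ as follows.

\begin{Theorem}[Kodiyalam {\cite[Theorems 5.4, 5.7]{Ko}}]\label{kodi}
Assume that $R/\fkm$ is infinite, and let $M$ be as above.
\begin{enumerate}
\item $I(\bar M)=\bar{I(M)}$.
\item If $\bar{I(M)}$ is simple and $M$ has no free direct summand, then $\bar M$ is indecomposable.
\end{enumerate}
\end{Theorem}

The second assertion led to a question in \cite[Example 5.8]{Ko}.

\begin{Question}\label{ques}
Must $I(M)$ be simple when $M$ is indecomposable, integrally closed and of rank at least $2$?
\end{Question}

Hayasaka showed that the answer is no, by proving the following theorem for infinite residue fields. Our aim is to give an elementary proof of it, valid for every residue field.

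\begin{Theorem}[Hayasaka {\cite[Theorem 1.3]{Ha1}}]\label{main}
Let $I$ be an $\fkm$-primary complete ideal generated by monomials in a regular system of parameters $x,y$. Assume one of the following.
\begin{enumerate}
\item $\ord(I)\geq 3$.
\item $\ord(I)=2$ and $xy\notin I$.
\end{enumerate}
Then $I=I(M)$ for some finitely generated torsion-free $R$-module $M$ of rank $2$ which is integrally closed and indecomposable.
\end{Theorem}

The proof in \cite{Ha1} chooses among a family of modules by a case analysis of the Zariski factorization of $I$, and checks integral closedness on quadratic transforms. The theorem was extended to higher rank in \cite{Ha2}. Hayasaka and Kodiyalam then gave two further proofs, neither of which needs $I$ to be monomial.

The shorter one is in \cite{HK1}. It builds a module from a minimal reduction of $I$ and a Hilbert--Burch matrix, and applies Theorem \ref{kodi} (1) to its integral closure. If that module splits, a second one is constructed, using the contractedness of $I$ and Rees's determinantal criterion. Order $2$ is treated separately, by unique factorization. The other proof, in \cite{HK2}, uses a single module $M_e(I)$ in each rank $e$. Its indecomposability is derived from the length--multiplicity identity of \cite{KM} and the Hoskin--Deligne formula.

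We use the module $M_2(I)$ of \cite{HK2}, and we compute its Fitting ideal as is done there. What is new is the proof of indecomposability, which is the step that required the structure theory. It now takes a few lines (Theorem \ref{indec}) and covers both cases of Theorem \ref{main} together. Apart from the valuative description of integral closure, we need only standard facts on regular local rings.

Section 2 contains two standard lemmas. The module is defined in section 3, and its indecomposability is studied in section 4. In section 5 we deduce Theorem \ref{main}, give examples, and show that the argument also works in higher rank.

From now on, $\fkm=(x,y)$, $k=R/\fkm$ is arbitrary, and $K$ is the quotient field of $R$. The order $\ord(I)$ is the largest $n$ with $I\subset\fkm^n$. We identify $\bigoplus_n\fkm^n/\fkm^{n+1}$ with the polynomial ring $k[X,Y]$, where $X,Y$ are the initial forms of $x,y$. For ideals, ``complete'' means integrally closed.

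\section{Preliminaries}

Let $F$ be a free $R$-module of finite rank and $M\subset F$ a submodule. Following \cite{Re}, the integral closure of $M$ is
$$\bar M=\bigcap_V MV\subset F\otimes_RK,$$
where $V$ runs over the discrete valuation rings with $R\subset V\subset K$. Since $R$ is normal, $\bigcap_VV=R$, and so $\bar M\subset F$. For ideals this is the usual integral closure \cite[Section 6.8]{HS}.

\begin{Lemma}\label{closure}
Let $I$ be a complete ideal.
\begin{enumerate}
\item For every linear map $\varphi:F\to R$, the module $\varphi^{-1}(I)$ is integrally closed.
\item If $c\in R$ and $c\fka\subset I\fka$ for a non-zero ideal $\fka$, then $c\in I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $f\in F$ lies in the integral closure of $\varphi^{-1}(I)$, then $\varphi(f)\in IV$ for every $V$. Hence $\varphi(f)\in\bar I=I$.

(2) For every $V$, the ideal $\fka V$ is non-zero and principal. Cancelling it gives $c\in IV$.
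\end{proof}

\begin{Lemma}\label{dual}
Suppose that $F/M$ has finite length. Then $M^{**}=F$. Every decomposition $M=M_1\oplus M_2$ extends to a decomposition $F=F_1\oplus F_2$, where $F_i\supset M_i$ is free of the same rank as $M_i$.
\end{Lemma}

\begin{proof}
As $R$ has depth $2$, we have $\Hom_R(F/M,R)=\Ext^1_R(F/M,R)=0$. Thus restriction $F^*\to M^*$ is an isomorphism, and $M^{**}=F$. Take $F_i=M_i^{**}$. It is free because it is a direct summand of $F$.
\end{proof}

In this situation, $I(M)=\Fitt_0(F/M)$ is generated by the determinants of the square matrices whose columns lie in $M$.

\section{An integrally closed module of rank two}

In this section and the next, $I$ is an $\fkm$-primary ideal contained in $\fkm^2$, and $F=R^2$.

\begin{Definition}\label{def}
Let $\varphi:F\to R$ be the map $\varphi(a,b)=ax+by$. We set
$$M_I=\varphi^{-1}(I)=\{(a,b)\in F\mid ax+by\in I\}.$$
\end{Definition}

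Since $\varphi(F)=\fkm$, we have $\varphi(M_I)=I$ and $F/M_I\cong\fkm/I$. So $M_I$ is a finitely generated torsion-free module of rank $2$, and Lemma \ref{dual} applies to it. Also $M_I\subset\fkm F$, because $I\subset\fkm^2$ and $x,y$ are linearly independent modulo $\fkm^2$.

\begin{Theorem}[cf. {\cite[Section 2]{HK2}}]\label{fitting}
If $I$ is complete, then $M_I$ is integrally closed and $I(M_I)=I$.
\end{Theorem}

\begin{proof}
The first assertion is Lemma \ref{closure} (1).

The Koszul relation $\kappa=(-y,x)$ lies in $M_I$, and $\det(f,\kappa)=\varphi(f)$ for all $f\in F$. Hence $I=\varphi(M_I)\subset I(M_I)$. Conversely, let $f=(a,b)$ and $g=(c,d)$ be in $M_I$, and put $\delta=ad-bc$. Then
$$\delta x=d\varphi(f)-b\varphi(g),\qquad \delta y=a\varphi(g)-c\varphi(f).$$
Since $a,b,c,d\in\fkm$, this gives $\delta\fkm\subset I\fkm$. By Lemma \ref{closure} (2), $\delta\in I$.
\end{proof}

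\section{Indecomposability}

The key step does not require $I$ to be complete.

\begin{Theorem}\label{indec}
If $M_I$ is decomposable, then $uv\in I$ for some $u,v$ with $\fkm=(u,v)$.
\end{Theorem}

\begin{proof}
Write $M_I=M_1\oplus M_2$ with both summands non-zero, hence of rank $1$. By Lemma \ref{dual}, $F$ has a basis $e_1,e_2$ with $M_i\subset Re_i$. Put $u=\varphi(e_1)$ and $v=\varphi(e_2)$, so that $(u,v)=\varphi(F)=\fkm$. The element $ve_1-ue_2$ lies in $\Ker\varphi\subset M_I$. Therefore its component $ve_1$ lies in $M_I$, which means that $uv=\varphi(ve_1)\in I$.
\end{proof}

\begin{Remark}
A splitting of $M_I$ splits $F/M_I\cong\fkm/I$, the maximal ideal of $R/I$. So Theorem \ref{indec} is a form of the familiar fact that the two summands of a decomposable maximal ideal annihilate each other. See \cite{NT} for such rings.
\end{Remark}

\section{Proof of Theorem \ref{main} and examples}

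\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fitting}, $M_I$ is integrally closed of rank $2$ with $I(M_I)=I$. It remains to prove that it is indecomposable.

After interchanging $x$ and $y$ if necessary, we have
$$I\subset(x^2)+\fkm^3.$$
This is clear in case (1). In case (2), $I$ does not contain both $x^2$ and $y^2$, since $xy$ is integral over $(x^2,y^2)$. We may assume that $y^2\notin I$, and then $x^2$ is the only monomial of degree at most $2$ in $I$.

If $M_I$ were decomposable, Theorem \ref{indec} would give $uv\in I$ with $(u,v)=\fkm$. The initial forms of $u$ and $v$ would be linearly independent linear forms in $k[X,Y]$ whose product is a scalar multiple of $X^2$. This is impossible.
\end{proof}

The proof is now complete, and nothing below is needed for it. Note that case (1) made no use of the assumption that $I$ is monomial.

\begin{Example}
The module $M_I$ is generated by $\kappa$ and by lifts of generators of $I$. For the complete ideals $\fkm^3$ and $(x,y^2)^2$, it is therefore generated by the columns of
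$$\begin{pmatrix}x^2&xy&y^2&0&-y\\0&0&0&y^2&x\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}x&y^2&0&-y\\0&0&y^3&x\end{pmatrix},$$
respectively. Both are counterexamples to Question \ref{ques}. For any monomial ideal $I$, the same description shows that, up to the sign of one coordinate, $M_I$ is the first member of the family in \cite[Definition 3.2]{Ha1}. So that member works in all cases of Theorem \ref{main}.
\end{Example}

\begin{Example}
Let $I\subset\fkm^2$ be $\fkm$-primary and complete, and suppose that $uv\in I$ with $(u,v)=\fkm$. Choose $e_1,e_2\in F$ with $\varphi(e_1)=u$ and $\varphi(e_2)=v$. They form a basis by Nakayama's lemma, and $ue_2\in M_I$. If $f=ae_1+be_2\in M_I$, then $au$ is a unit multiple of $\det(f,ue_2)\in I(M_I)=I$, so $ae_1\in M_I$. Hence
$$M_I=(I:u)e_1\oplus(I:v)e_2.$$
Thus the converse of Theorem \ref{indec} holds for complete ideals. Here $I$ is a product of two complete ideals of order $1$ whose sum is $\fkm$. For infinite $k$, it is proved in \cite{HK1} that no indecomposable integrally closed module of rank $2$ has such a Fitting ideal.
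\end{Example}

Finally, \cite{Ha1} asks for the analogue of Theorem \ref{main} in rank $e<\ord(I)$. This was settled in \cite[Section 3]{HK2} for infinite $k$. Projecting the relations onto a summand gives a direct proof here too.

\begin{Proposition}
Let $I$ be an $\fkm$-primary complete ideal with $\ord(I)>e\geq2$. Let $F$ be free with basis $t_0,\dots,t_{e-1}$, and define $\varphi:F\to R$ by $\varphi(t_i)=x^{e-1-i}y^i$. Then $M=\varphi^{-1}(I)$ is an indecomposable integrally closed module of rank $e$ with $I(M)=I$.
\end{Proposition}

\begin{proof}
The map $\varphi$ has image $\fkm^{e-1}$ and induces an isomorphism $F/\fkm F\cong\fkm^{e-1}/\fkm^e$. Hence $\varphi(M)=I$ and $IF\subset M\subset\fkm F$. By Lemma \ref{closure} (1), $M$ is integrally closed.

The relations $\kappa_i=yt_i-xt_{i+1}$, for $0\leq i\leq e-2$, lie in $M$ and satisfy $\det(f,\kappa_0,\dots,\kappa_{e-2})=\pm\varphi(f)$. Hence $I\subset I(M)$. If $A$ is an $e\times e$ matrix with columns in $M$, then the row $\varphi A$ has entries in $I$, and the adjugate of $A$ has entries in $\fkm^{e-1}$. Multiplying them gives $\det(A)\fkm^{e-1}\subset I\fkm^{e-1}$. So $I(M)=I$ by Lemma \ref{closure} (2).

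Let $M=M_1\oplus M_2$, and let $\pi$ be the projection of $F=F_1\oplus F_2$ onto $F_1$, as in Lemma \ref{dual}. Let $p_i\in k[X,Y]$ be the class of $\varphi(\pi t_i)$ in $\fkm^{e-1}/\fkm^e$. Since $\pi\kappa_i\in M$, we have $\varphi(\pi\kappa_i)\in I\subset\fkm^{e+1}$, that is, $Yp_i=Xp_{i+1}$. Thus $Y^ip_0=X^ip_i$ for all $i$. The case $i=e-1$ gives $p_0=cX^{e-1}$ with $c\in k$, and then $p_i=cX^{e-1-i}Y^i$ for all $i$. So $\pi$ acts on $F/\fkm F$ as the scalar $c$, which forces $F_1=0$ or $F_2=0$.
\end{proof}

\end{document}
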